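\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{$3$SUM-Indexing Lower Bounds from Succinct to Quadratic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chung and Larsen proved that adaptive data structures for $3$SUM-Indexing with $S$ cells of $w$ bits need $T=\Omega(\lg n/\lg(Sw/n))$ probes. Since the input occupies $\Omega(n\lg n)$ bits, this bound never exceeds $O(\lg n/\lg\lg n)$. For every abelian group of size $\Theta(n^2)$ and polylogarithmic $w$, we prove $T\ge(1-o(1))\lg n/\lg(Sw/H)$, where $H$ is within a factor $1+o(1)$ of the information-theoretic minimum space. This gives $S=\tilde\Omega(n^{1+1/T})$ for adaptive data structures, $T=\Omega(\lg n)$ for linear space, and up to $T=\Omega(\lg^2 n/\lg\lg n)$ for succinct data structures. The results extend to smaller groups, and the first two also hold with two-sided error. For larger groups and cells holding one group element, we go beyond the cell sampling exponent and prove $S=\tilde\Omega(n^{1+1/(T-1)})$. In that setting, this establishes the $3$SUM-Indexing conjecture for two adaptive probes.
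\end{abstract}

\section{Introduction}
The $3$SUM Problem asks whether a set of $n$ group elements contains a solution to $a+b=c$. Starting with Gajentaan and Overmars~\cite{GO95}, its presumed quadratic complexity was used to explain the difficulty of many other problems. The recent truly subquadratic algorithm of Alman and Vassilevska Williams~\cite{AVW26} is a reminder that such assumptions can fail. In this paper we study what can be proved unconditionally about the data structure version of the problem.

\paragraph{$3$SUM-Indexing.}
The following problem is due to Demaine and Vadhan~\cite{DV01} and to Goldstein, Kopelowitz, Lewenstein and Porat~\cite{GKLP17}.

\begin{definition}[$3$SUM-Indexing]
Fix a finite abelian group $G$. The input consists of sets $A_1,A_2\subseteq G$ with $|A_1|=|A_2|=n$, and is stored in $S$ cells of $w$ bits. A query $z\in G$ asks whether $z\in A_1+A_2$, and may probe at most $T$ cells.
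\end{definition}

We work in the cell probe model, where computation is free. Unless stated otherwise, data structures are deterministic and \emph{adaptive}, so the address of a probe may depend on the contents of earlier probes. Logarithms are binary, and $\tilde\Omega$ hides powers of $\lg n$.

A hash table for $A_1+A_2$ has $O(n^2)$ cells and constant query time. It is conjectured that little can be saved.

\begin{conjecture}[\cite{GKLP17}]\label{cnj}
Solving $3$SUM-Indexing with $T=O(1)$ requires $S=\tilde\Omega(n^2)$.
\end{conjecture}

The corresponding statement for truly sublinear $T$ is false~\cite{KP19,GGHPV20}; see Dinur and Golovnev~\cite{DG26} for improved tradeoffs. In the other direction, the conjecture is known for $T=1$~\cite{DV01}. Golovnev et al.~\cite{GGHPV20} proved $S=\tilde\Omega(n^{1+1/T})$ for non-adaptive data structures and asked about adaptive ones. To our knowledge, the best answer so far is that of Chung and Larsen.

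\begin{theorem}[\cite{CL23}]\label{thm:previous}
For cyclic groups and XOR groups of size $O(n^2)$, and also of size $O(n^{1+\delta})$ for any constant $\delta>0$, $3$SUM-Indexing with $w=\Omega(\lg n)$ requires $T=\Omega(\lg n/\lg(Sw/n))$.
\end{theorem}

They also proved the conjecture for two non-adaptive probes with $w=1$. Theorem~\ref{thm:previous} leaves a gap at each end of the tradeoff. For constant $T$, it gives the space exponent $1+\Omega(1/T)$ rather than $1+1/T$. For $O(n)$ cells of $O(\lg n)$ bits, it gives $T=\Omega(\lg n/\lg\lg n)$, whereas $\Omega(\lg n)$ is known for polynomial evaluation~\cite{Lar12}.

\subsection{Our Contributions}
Throughout the paper, we write
\[
K=\min\{n,|G|/n\}\qquad\text{and}\qquad H=2n(\lg K-2\lg\lg K-12),
\]
and we assume $K\ge2$. Our main theorem closes both gaps, in every abelian group.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that for every abelian group $G$ and every $1\le w\le K/(c\lg^5K)$, a data structure for $3$SUM-Indexing must satisfy
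\[
Sw\ \ge\ H\cdot\left(\frac{K}{c\,w\lg^5K}\right)^{1/T}.
\]
\end{theorem}

When $|G|=O(n^2)$, the input can be written down in $2\lg\binom{|G|}{n}+O(1)\le H+O(n\lg\lg K)$ bits. The factor $H$ is therefore optimal, including its leading constant. This precision yields super-logarithmic bounds for succinct data structures.

\begin{corollary}\label{cor}
Let $n^{1+\delta}\le|G|=O(n^2)$ for a constant $\delta>0$, and let $w=\lg^{O(1)}n$. Then
\[
T\ge(1-o(1))\frac{\lg K}{\lg(Sw/H)}.
\]
In particular:
\begin{enumerate}
\item $S=\tilde\Omega(nK^{1/T})$, which is $\tilde\Omega(n^{1+1/T})$ when $|G|=\Theta(n^2)$.
\item If $Sw=O(n\lg n)$, then $T=\Omega(\lg n)$.
\item If $Sw\le2\lg\binom{|G|}{n}+R$ with $R\ge0$, then $T=\Omega\big(n\lg^2n/(R+n\lg\lg n)\big)$.
\end{enumerate}
\end{corollary}

The corollary is a rearrangement of Theorem~\ref{thm:main}, using $\lg(1+x)=O(x)$ for the last item. That item gives $T=\omega(\lg n)$ whenever the space is $1+o(1)$ times the minimum, and $T=\Omega(\lg^2n/\lg\lg n)$ when $R=O(n\lg\lg n)$. It makes no assumption on how the input is represented.

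Chung and Larsen obtain their bounds by reductions from problems of P\u{a}tra\c{s}cu~\cite{Pat11}. We apply cell sampling~\cite{Sie04,PTW10,Lar12} directly. Once one summand is fixed, a query becomes a neighbor query in a Cayley graph, and negative answers exclude possible positions of the other summand's elements. The use of expansion for neighbor queries is due to Panigrahy, Talwar and Wieder~\cite{PTW10}; see also Yin~\cite{Yin16}. Deriving succinct lower bounds from recovery after erasures goes back to G\'al and Miltersen~\cite{GM07}. Our task is to recover \emph{almost all} of the input's entropy from the sample. We split the input into small blocks, inside which we can prove nearly optimal expansion. We then use Harris' inequality to find one sample that serves every block.

\paragraph{Randomized Data Structures.}
A randomized data structure may use random bits that are shared, free of charge, by the preprocessing and the query algorithm. On every input, each query must be answered correctly with probability at least $2/3$.

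\begin{theorem}\label{thm:random}
There is an absolute constant $c$ such that for every abelian group $G$, every $w\le n/\lg n$ and every $\Lambda$ with $c\le\Lambda\le K/\lg n$, a randomized data structure for $3$SUM-Indexing must satisfy
\[
Sw\ \ge\ \frac{n\lg\Lambda}{100}\left(\frac{K}{\Lambda\lg n}\right)^{1/T}.
\]
\end{theorem}

The choices $\Lambda=c$ and $\Lambda=\sqrt K$ give the first two items of Corollary~\ref{cor} for randomized data structures.

\paragraph{Beyond the Cell Sampling Exponent.}
For two probes, Theorem~\ref{thm:main} gives only $S=\tilde\Omega(n^{3/2})$. Exponents better than $1/T$ are known for other problems. Golovnev, Gur and Shinkar~\cite{GGS23} obtain $1/(T-1)$ for non-adaptive data structures whose answers fill a cell. The works~\cite{KPI25,GLY25} obtain $2/T$, but lose a factor $2^{O(w)}$, which is polynomial in $n$ already for $w=\lg n$. We obtain $1/(T-1)$ for adaptive $3$SUM-Indexing when the group is large and a cell holds roughly one group element.

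\begin{theorem}\label{thm:few}
Fix $T\ge2$. Let $k$ be an integer with $5\le k\le\lg n$, let $G$ be an abelian group with $400k\lg n\le\lg|G|\le\lg^{O(1)}n$, and let $w\le(1+\frac1{400k})\lg|G|$. Then a data structure for $3$SUM-Indexing must have
\[
S=\tilde\Omega\Big(n^{1+\frac{1-4/k}{T-1}}\Big).
\]
In particular, if $\lg|G|\ge400\lg^2n$ and $w=\lceil\lg|G|\rceil$, then $S=\tilde\Omega(n^{1+1/(T-1)})$.
\end{theorem}

For $T=2$, this is Conjecture~\ref{cnj} for cells of $\lceil\lg|G|\rceil$ bits. Taking $k$ constant shows that for every $\varepsilon>0$, two probes require $n^{2-\varepsilon}$ such cells already in groups of size $n^{O(1/\varepsilon)}$.

\paragraph{What We Do Not Prove.}
We do not settle Conjecture~\ref{cnj} for $T\ge3$, or for $T=2$ when a cell holds several group elements. Nor do we prove $T=\omega(\lg n)$ for every linear space bound, which is a long-standing challenge for static problems with polynomially many queries (see~\cite{DGW19,Vio19}).

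\section{Reduction from Two Sumsets in a Box}
This section removes the dependence on the structure of $G$. It also lets us store independent data in both input sets, which is the source of the factor $2$ in $H$. We first find sets of every size that behave like intervals.

\begin{lemma}\label{lem:box}
There are sets $X_M\subseteq G$, for real $1\le M\le|G|$, that contain $0$, are nested increasingly in $M$, and satisfy $M/2\le|X_M|\le M$. Moreover, every signed sumset $\pm X_M\pm\dots\pm X_M$ with $r$ terms has at most $r|X_M|$ elements.
\end{lemma}
\begin{proof}
Fix a chain of subgroups $\{0\}=G_0<G_1<\dots<G$ in which $G_{s+1}$ is generated by $G_s$ and one element $g_s$. Put $X_{|G|}=G$. For $|G_s|\le M<|G_{s+1}|$, put $h=\lfloor M/|G_s|\rfloor$ and $X_M=G_s+\{0,g_s,\dots,(h-1)g_s\}$. This is a union of $h$ distinct cosets of $G_s$, and a signed sumset with $r$ terms is a union of at most $rh$ cosets.
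\end{proof}

For $K\ge300$, define $X=X_{nK/150}$ and $W=X+X-X$. Then $|W|\ge|X|\ge nK/300\ge n$ and $|W+W-W|\le9|X|<|G|/16$.

\begin{lemma}\label{lem:reduce}
Let $K\ge300$. A deterministic or randomized data structure for $3$SUM-Indexing gives one of the same kind, with the same $S,w,T$, for the following problem. The input consists of $A,A',B\subseteq W$ with $\max\{|A|,|A'|\}+|B|\le n$. For each $z\in W$ there are two queries, asking whether $z\in A+B$ and whether $z\in A'+B$.
\end{lemma}
\begin{proof}
Draw $s_1,s_2,s_3,t_1,t_2,t_3$ independently and uniformly from $G$. For $q\in\{1,2\}$ and $(r,r')\in\{1,2,3\}^2\setminus\{(q,q)\}$, the element $(s_q+t_q)-(s_r+t_{r'})$ is uniform. There are $16$ such elements, so we can fix a choice for which none lies in $W+W-W$. Taking $r'=q$ shows that the three sets $s_r+W$ are disjoint, and likewise so are the sets $t_r+W$. Let
\[
A_1=(s_1+A)\cup(s_2+B)\cup(s_3+P),\qquad A_2=(t_1+B)\cup(t_2+A')\cup(t_3+P'),
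\]
where $P,P'\subseteq W$ pad both sets to size $n$. If $s_q+t_q+z=(s_r+x)+(t_{r'}+x')$ with $z,x,x'\in W$, then our choice forces $r=r'=q$. Hence the queries $s_1+t_1+z$ and $s_2+t_2+z$ give the two required answers.
\end{proof}

\section{Lower Bound for Deterministic Data Structures}
We now prove Theorem~\ref{thm:main}. We will fix a set $B$ for which a small number of negative answers leaves very few possible positions for the elements of $A$.

\begin{lemma}\label{lem:key}
Let $Y\subseteq G$ satisfy $|Y|\ge2$ and $|Y-Y|\le2|Y|$, and let $D\ge1$ and $L\ge64D\lg|Y|$ be integers. There is a set $B\subseteq Y-Y$ with $|B|\le|Y|/(2D)$ such that for every $Q\subseteq Y$ with $|Q|\ge2L^2$, the set
\[
U(Q)=\{y\in Y:(y+B)\cap Q=\emptyset\}
\]
has fewer than $L$ elements.
\end{lemma}

We prove the lemma after using it. We also need the following inequality. An event depending on a set $C$ is \emph{increasing} if it is preserved by adding elements to $C$.

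\begin{lemma}[Harris~\cite{Har60}]\label{lem:harris}
If $C$ contains each element of a finite set independently, and $\mathcal E_1,\dots,\mathcal E_r$ are increasing events, then $\Pr[\bigcap_i\mathcal E_i]\ge\prod_i\Pr[\mathcal E_i]$.
\end{lemma}

\paragraph{Constructing the Inputs.}
The hypothesis on $w$ implies $K\ge c$, so we may take $K$ to exceed any absolute constant. Put
\[
\ell=\lg K,\qquad D=\lceil50w\ell^2\rceil,\qquad L=\lceil128D\ell\rceil,\qquad m=\lfloor(n-n/\ell)/D\rfloor,\qquad Y=X_{DK/\ell}.
\]
We have $D\le K/\ell\le n/\ell$. Hence $mD\ge n(1-2/\ell)$, $Y\subseteq X$ and $|Y|\le K^2$. Fix $B$ as in Lemma~\ref{lem:key}, and note that $|B|\le n/\ell$.

Choose $u_1,\dots,u_m\in X$ such that $u_i-u_j\notin Y+Y-Y-Y$ for $i\ne j$. This can be done greedily, since each choice excludes at most $4|Y|$ elements and $4m|Y|\le4nK/\ell<|X|$.

An input is now a sequence of $2m$ \emph{blocks} $Z_1,\dots,Z_{2m}$, each a $D$-element subset of $Y$. We apply Lemma~\ref{lem:reduce} to $B$ and
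\[
A=\bigcup_{i=1}^m(u_i+Z_i),\qquad A'=\bigcup_{i=1}^m(u_i+Z_{m+i}).
\]
For $y\in Y$, the separation of the $u_i$ gives $u_i+y\in A+B$ if and only if $y\in Z_i+B$, and similarly for $A'$. Thus block $i$ has $|Y|$ queries, which test membership in $Z_i+B$. At least half of them are negative, because $|Z_i+B|\le D|B|\le|Y|/2$.

\paragraph{Sampling the Cells.}
Let $\gamma=cw\ell^5/K\le1$ and $p=\gamma^{1/T}$. We must show that $pSw\ge H$, so we may assume $pSw\le2n\ell$. Let $C$ contain each cell independently with probability $p$.

Fix an input. This fixes the cells probed by each query, and we call a query \emph{resolved} if they all lie in $C$. Let $\mathcal E_i$ be the event that at least $2L^2$ negative queries of block $i$ are resolved. The resolved fraction of these queries lies in $[0,1]$ and has expectation at least $\gamma$. With probability at least $\gamma/2$, it is therefore at least $\gamma/2$. In that case their number is at least
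\[
\gamma|Y|/4\ge cwD\ell^4/8\ge2L^2,
\]
provided $c$ is large enough. So $\Pr[\mathcal E_i]\ge\gamma/2\ge1/K$.

These events are increasing. Put $\beta=n/(25w\ell)\ge1$. By Lemma~\ref{lem:harris}, they all occur with probability at least $2^{-2m\ell}\ge2^{-\beta}$. An oversized sample is much less likely than this. By the Chernoff bound,
\[
\Pr[|C|\ge pS+n/w]\le\exp\left(-\frac{(n/w)^2}{2pS+n/w}\right)\le e^{-5\beta}.
\]
Call $C$ \emph{good} for the input if all $\mathcal E_i$ occur and $|C|w\le pSw+n$. This has probability at least $2^{-\beta}-e^{-5\beta}\ge2^{-n}$. By averaging, we can fix one set $C$ that is good for at least a $2^{-n}$ fraction of all inputs.

\paragraph{Analysis.}
Given the contents of $C$, we can simulate every query until it either finishes or leaves $C$. The contents thus determine, for every $i$, the set $Q_i\subseteq Y$ of resolved negative queries of block $i$. Correctness implies $Z_i\subseteq U(Q_i)$, and if $C$ is good for the input, then $|U(Q_i)|<L$. Counting the inputs for which $C$ is good gives
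\[
2^{-n}\binom{|Y|}{D}^{2m}\le2^{pSw+n}\binom LD^{2m}.
\]
We have $\binom{|Y|}D/\binom LD\ge(|Y|/L)^D$ and $|Y|/L\ge K/(258\ell^2)$. It follows that
\[
pSw\ge2n(1-2/\ell)(\ell-2\lg\ell-9)-2n\ge2n(\ell-2\lg\ell-12)=H,
\]
which is Theorem~\ref{thm:main}.

\paragraph{Proof of Lemma~\ref{lem:key}.}
We pass to small subsets with many differences before taking a union bound, a standard device for random Cayley graphs (see e.g.~\cite{Alo13}). Put each element of $Y-Y$ in $B$ independently with probability $1/(8D)$. By Markov's inequality, $|B|\le|Y|/(2D)$ with probability at least $1/2$.

Call a pair $(U,Q')$ of $L$-element subsets of $Y$ \emph{spread} if $|Q'-U|\ge L^2/2$. The probability that $B$ misses $Q'-U$ for some spread pair is at most
\[
|Y|^{2L}e^{-L^2/(16D)}\le|Y|^{-2L}<1/2.
\]
So we can fix a set $B$ of the required size that meets all these difference sets.

Suppose that $|Q|\ge2L^2$ and that $U\subseteq U(Q)$ has $L$ elements. We build $Q'\subseteq Q$ one element at a time. While $|Q'|<L$, the set $V=Q'-U$ has at most $L^2$ elements, so
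\[
\sum_{q\in Q}|(q-U)\cap V|\le|U||V|\le L^3.
\]
Some $q\in Q$ thus has $|(q-U)\cap V|\le L/2$, and adding it to $Q'$ creates at least $L/2$ new differences. After $L$ steps the pair $(U,Q')$ is spread. Then $B$ meets $Q'-U$, contradicting $U\subseteq U(Q)$. \qed

\section{Lower Bound for Randomized Data Structures}
Next we prove Theorem~\ref{thm:random}. The event that most resolved queries are answered correctly is not increasing, so Harris' inequality no longer applies. We instead use a single block and a spectral estimate in the spirit of Alon and Roichman~\cite{AR94}. It follows from the matrix Bernstein inequality.

\begin{lemma}[Theorem 1.6 of \cite{Tro12}]\label{lem:bernstein}
Let $Z_g$ be finitely many independent real $N\times N$ random matrices with mean zero and operator norm at most $1$. If $\|\sum_g\E Z_gZ_g^\top\|$ and $\|\sum_g\E Z_g^\top Z_g\|$ are at most $v$, then for every $\lambda>0$,
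\[
\Pr\Big[\Big\|\sum_gZ_g\Big\|\ge\lambda\Big]\le2N\exp\left(-\frac{\lambda^2/2}{v+\lambda/3}\right).
\]
\end{lemma}

\paragraph{Constructing $B$.}
Put $N=|X|$, $\rho=1/(40n)$ and $\lambda=4\sqrt{K\lg n}$. We have $K/12000\le\rho N\le K$. Since $K\ge c\lg n$, we may assume $\lambda\le0.08\rho N$.

Include each $g\in X-X$ in $B$ independently with probability $\rho$, and let $\xi_g$ indicate this event. Let $P_g$ be the matrix indexed by $X\times X$ whose $(x,z)$ entry is $1$ if $z-x=g$ and $0$ otherwise. Put $M=\sum_g\xi_gP_g$, and note that $J=\sum_gP_g$ is the all-ones matrix. We have $\|P_g\|\le1$ and $\sum_gP_gP_g^\top=\sum_gP_g^\top P_g=NI$. Lemma~\ref{lem:bernstein}, with $Z_g=(\xi_g-\rho)P_g$ and $v=K$, gives $\Pr[\|M-\rho J\|\ge\lambda]\le2Nn^{-4}<1/4$. Together with Markov's inequality, this lets us fix $B$ with
\[
\|M-\rho J\|\le\lambda\qquad\text{and}\qquad|B|\le8\rho N=N/(5n)\le n/2.
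\]
For $Q\subseteq X$ and $x\in X$, write $d_Q(x)=|(x+B)\cap Q|$. In this section, let $U(Q)=\{x\in X:d_Q(x)\le0.9\rho|Q|\}$. Applying $M-\rho J$ to the indicator vector of $Q$ gives $\sum_x(d_Q(x)-\rho|Q|)^2\le\lambda^2|Q|$. For non-empty $Q$, this implies
\begin{equation}\label{eq:mixing}
|U(Q)|\le\frac{100\lambda^2}{\rho^2|Q|}.
\end{equation}
The norm bound also shows that the average of $d_X(x)$ over $x\in X$ is at most $\rho N+\lambda\le1.08\rho N$.

\paragraph{Sampling the Cells.}
Let $m=\lfloor n/2\rfloor$ and draw $a_1,\dots,a_m$ independently and uniformly from $X$. Apply Lemma~\ref{lem:reduce} with $A=\{a_1,\dots,a_m\}$ and $A'=\emptyset$. We may assume $T\le S$, since decreasing $T$ to $S$ only strengthens the claim. By adding probes, we may then assume that each query probes exactly $T$ distinct cells.

Let $\gamma=\Lambda\lg n/K\in[40/n,1]$ and $p=\gamma^{1/T}$. Let $C$ contain each cell independently with probability $p$, so that each query is resolved with probability exactly $\gamma$. Let $Q$ consist of the $z\in X$ whose query is resolved and answered ``no'', correctly or not. All expectations below are over the input, the coins and $C$.

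Since $|A+B|\le N/10$, we have $\E|Q|\ge\gamma\cdot\frac23\cdot0.9N=0.6\gamma N$. Every query in $a_i+B$ is positive, so $\E\,d_Q(a_i)\le\gamma\cdot\frac13\cdot1.08\rho N=0.36\gamma\rho N$. Let $\theta$ be the fraction of indices $i$ with $a_i\in U(Q)$. Then $\frac1m\sum_id_Q(a_i)\ge0.9\rho(1-\theta)|Q|$, and hence $\E[(1-\theta)|Q|]\le0.4\gamma N$. Therefore
\[
\E[(\theta-1/6)|Q|]\ge\tfrac56\cdot0.6\gamma N-0.4\gamma N=\gamma N/10.
\]
This random variable is at most $N$, so it is at least $\gamma N/20$ with probability at least $\gamma/20$. By the Chernoff bound, $\Pr[|C|\ge6pS+\lg n]\le1/n\le\gamma/40$. Thus, with probability at least $1/n$,
\begin{equation}\label{eq:event}
\theta\ge1/6,\qquad|Q|\ge\gamma N/20,\qquad|C|w\le6pSw+n.
\end{equation}

\paragraph{Analysis.}
Fix the coins and $C$ so that \eqref{eq:event} has probability at least $1/n$ over the input. The contents of $C$ determine $Q$, so there are at most $2^{6pSw+n}$ possibilities for $Q$. For each possibility of size at least $\gamma N/20$, inequality~\eqref{eq:mixing} gives $|U(Q)|/N\le c_1/\Lambda$ for an absolute constant $c_1$. The probability that at least $m/6$ of the $a_i$ fall in this fixed set is at most $2^m(c_1/\Lambda)^{m/6}$. A union bound yields
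\[
1/n\le2^{6pSw+n}\cdot2^m(c_1/\Lambda)^{m/6}.
\]
Hence $pSw\ge(n\lg\Lambda)/72-O(n)$. This is at least $(n\lg\Lambda)/100$ when $c$ is large enough, proving Theorem~\ref{thm:random}.

\section{Few-Probe Lower Bound for Large Groups}
Finally, we prove Theorem~\ref{thm:few}. Here we use the positive queries, each of which nearly identifies a group element. We eliminate the first $T-2$ probes by sampling, and view the last two probes of a query as an edge between two cells. Short cycles in such graphs were used for non-adaptive data structures in~\cite{CL23,GGS23}. We will color the edges by input elements, as one does for locally decodable codes~\cite{KT00}. If the graph is dense, then one cell essentially reveals two input elements, which is impossible for a random input.

Call a walk in an edge-colored graph \emph{monotone} if its colors strictly increase. We use the counting argument for monotone walks from Bodwin, Haeupler, Hershkowitz and Tan~\cite{BHHT25}, and include the proof.

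\begin{lemma}\label{lem:walks}
Let $k\ge4$. Consider a loopless multigraph on $V$ nodes whose edges are colored by integers, with different colors on edges that share a node. If there are at most two monotone walks of length $k$ from any node to any node, then there are at most $kV^{1+1/k}$ edges.
\end{lemma}
\begin{proof}
Place a token on every node. Go through the colors in increasing order, swapping the tokens across each edge of the current color. Each token follows a monotone walk, and each edge is traversed twice. So a graph with at least $kV/2$ edges has a monotone walk of length $k$. Deleting one edge from each such walk, we see that a graph with $e$ edges has at least $e-kV/2$ of them.

Now suppose that $e\ge kV$, and keep each edge independently with probability $q=kV/e$. Taking expectations in the last bound gives $2V^2q^k\ge qe-kV/2=kV/2$. Hence $(e/(kV))^k\le V$.
\end{proof}

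\paragraph{Setup.}
Let $n$ be large, and write $N=|G|=\nu^{400k}$. Then $\nu\ge n$ and $2^w\le N\nu$. The claimed bound lies between $n$ and $n^{T/(T-1)}$, so after adding unused cells we may assume $n\le S\le n^{T/(T-1)}\le n^2$. We let every query make exactly $T$ probes, allowing repetitions.

A \emph{state} is an address together with a $w$-bit content. There are at most $N\nu^3$ states. Put $m=\lfloor\eta n/\lg N\rfloor$ for a small constant $\eta=\eta(T)>0$. A \emph{patch} is a set of at most $m$ states with distinct addresses, that is, a partial memory. There are at most $N^{2m}$ patches. For each patch $\alpha$ we make three definitions, none of which depends on the input.

\begin{enumerate}
\item \textbf{Classes.} For $0\le t\le T-2$, let $G_t(\alpha)$ be the set of queries whose first $t$ probes stay inside $\alpha$ when answered according to $\alpha$. Group these queries by the address of probe $t+1$. Split the groups into pieces of size at most $\lceil N/n\rceil$, using at most $S+n\le2S$ pieces in total. These are the \emph{classes} of level $t$.

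\item \textbf{The relation $\R_\alpha$.} A pair of states $(\sigma,\tau)$ \emph{accepts} $z\in G_{T-2}(\alpha)$ if, after its first $T-2$ probes, the query probes the address of $\sigma$, on seeing the content of $\sigma$ probes the address of $\tau$, and on seeing the content of $\tau$ answers ``yes''. The pair is \emph{legal} if it accepts at most $n^2$ queries. Let $\R_\alpha$ contain $(\sigma,\tau,z)$ and $(\tau,\sigma,z)$ whenever $(\sigma,\tau)$ is legal and accepts $z$. For fixed $\sigma,\tau$, at most $2n^2$ values $z$ have $(\sigma,\tau,z)\in\R_\alpha$.

\item \textbf{Heavy elements.} An element $z$ is \emph{heavy} for $\sigma$ if $(\sigma,\tau,z)\in\R_\alpha$ for more than $\nu^{20}$ states $\tau$. At most $2n^2\cdot N\nu^3/\nu^{20}\le2N\nu^{-15}$ elements are heavy for any one $\sigma$.
\end{enumerate}
If $\alpha$, $\sigma$ and $\tau$ all agree with the memory of some input, then $(\sigma,\tau)$ accepts only elements of $A_1+A_2$, and is therefore legal.

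\paragraph{Choosing the Input.}
Draw $a_1,\dots,a_n,b_1,\dots,b_n$ independently and uniformly from $G$. We regard the pairs $(i,j)$ as the entries of an $n\times n$ array, and associate with $(i,j)$ the query $a_i+b_j$. A \emph{line} is a row or a column.

Fix a patch $\alpha$. A \emph{step} of color $i$ leads from a state $\sigma$ to a state $\tau$ if, for some $j$, we have $(\sigma,\tau,a_i+b_j)\in\R_\alpha$ and $a_i+b_j$ is not heavy for $\sigma$. Let $\Gamma_i(\sigma)$ be the set of states reachable from $\sigma$ in at most $k$ steps, all of colors less than $i$. This set is determined by the $b_j$ and $a_1,\dots,a_{i-1}$. It has at most $(2n^2\nu^{20})^k\le\nu^{23k}$ elements. We say that $\sigma$ \emph{predicts} row $i$ if $(\tau,\tau',a_i+b_j)\in\R_\alpha$ for some $\tau,\tau'\in\Gamma_i(\sigma)$ and some $j$.

A set $I$ of rows is a \emph{defect} of $\alpha$ in each of the following cases:
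\begin{enumerate}
\item[(D1)] $|I|=\lceil\lg n\rceil$, and for some column $j$, one class contains $a_i+b_j$ for all $i\in I$.
\item[(D2)] $|I|=100k$, and for some state $\sigma$, every row in $I$ has a query that is heavy for $\sigma$.
\item[(D3)] $|I|=2$, and some state predicts both rows in $I$.
\end{enumerate}
Defects consisting of columns are defined by exchanging the roles of rows and columns throughout.

\begin{lemma}\label{lem:typical}
There are distinct $a_1,\dots,a_n$ and distinct $b_1,\dots,b_n$ such that for every patch $\alpha$, one can delete at most $n/8^T$ lines so that the remaining rows and columns contain no defect of $\alpha$.
\end{lemma}

We prove this last. Fix these elements, and build the data structure on $A_1=\{a_i\}$ and $A_2=\{b_j\}$. Call a pair \emph{clean} for $\alpha$ if it lies in none of the lines deleted for $\alpha$. By (D1), a class contains at most $\lg n$ clean pairs from any one line, and thus at most $n\lg n$ clean pairs in all.

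\paragraph{Eliminating Probes.}
Let $p=m/(4TS)\le1$. Our upper bound on $S$ gives $p^{T-2}n=\tilde\Omega(n^{1/(T-1)})$. For $t=0,\dots,T-2$, we construct a patch $\alpha_t$ and a set $E_t$ of pairs with the following properties:
\begin{enumerate}
\item $\alpha_t$ agrees with the memory and has at most $tm/T$ states;
\item the queries of $E_t$ lie in $G_t(\alpha_t)$;
\item $|E_t|\ge(p/4)^tn^2$, and each line has at most $(2p)^tn$ pairs of $E_t$.
\end{enumerate}
The third property implies that at least half of $E_t$ is clean for $\alpha_t$, since the deleted lines contain at most $(2p)^tn^2/8^T$ of its pairs.

Start with the empty patch and all $n^2$ pairs. Given $\alpha_t$ and $E_t$ with $t<T-2$, sample each level-$t$ class of $\alpha_t$ independently with probability $p$. Form $\alpha_{t+1}$ by adding the addresses of the sampled classes, with their true contents. Let $E_{t+1}$ consist of the clean pairs of $E_t$ in the sampled classes. The second property is then immediate.

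By Markov's inequality, at most $4pS=m/T$ classes are sampled with probability at least $1/2$. The number of pairs of $E_{t+1}$ in a line is a sum of independent variables in $[0,\lg n]$, with mean at most $p(2p)^tn$. The size of $E_{t+1}$ is a sum of independent variables in $[0,n\lg n]$, with mean at least $(p/2)(p/4)^tn^2$. By Chernoff bounds, the third property fails with probability at most $(2n+1)\exp(-\Omega(p^{t+1}n/\lg n))=o(1)$. So some outcome has all three properties.

Let $\alpha=\alpha_{T-2}$, and let $E$ be the set of pairs of $E_{T-2}$ that are clean for $\alpha$. Then
\begin{equation}\label{eq:many}
|E|=\Omega(p^{T-2}n^2)=\tilde\Omega(n^T/S^{T-2}).
\end{equation}

\paragraph{The Last Two Probes.}
We claim that
\begin{equation}\label{eq:few}
|E|=O(Sn^{4/k}\lg^4n).
\end{equation}
Together with \eqref{eq:many}, this gives $S^{T-1}=\tilde\Omega(n^{T-4/k})$, which is Theorem~\ref{thm:few}. Its last assertion is the case $k=\lfloor\lg n\rfloor$.

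To prove the claim, assume $|E|\ge S$ and put $d=\lceil|E|/S\rceil$. Group the pairs of $E$ by the address of their last probe, and split the groups into at most $2S$ \emph{parts} of size at most $d$. Form a bipartite multigraph on the classes of level $T-2$ and the parts, in which each pair of $E$ is an edge between its class and its part. Each node has an address, and hence a state given by the true memory. If the edge $(i,j)$ joins nodes with states $\sigma$ and $\tau$, then $(\sigma,\tau,a_i+b_j)\in\R_\alpha$.

If a part with $e\le d$ pairs meets $r$ rows and $r'$ columns, then $rr'\ge e$, and so $r+r'\ge2\sqrt e\ge2e/\sqrt d$. By symmetry, we may assume that the sum of $r$ over all parts is at least $|E|/\sqrt d\ge\sqrt{|E|S/2}$. Color each edge by its row, and thin the graph in three stages:
\begin{enumerate}
\item At each part, keep one edge of each color present. At least $\sqrt{|E|S/2}$ edges remain.
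\item Do the same at each class. By (D1), this loses a factor of at most $\lg n$.
\item Delete each edge whose query is heavy for the state of one of its endpoints. The edges at a node now come from distinct rows, so by (D2) this removes at most $100k\cdot4S$ edges.
\end{enumerate}
Traversing a remaining edge in either direction is a step of its color between the states of its endpoints.

Consider two distinct monotone walks of length $k$ from $u$ to $v$, and let $\sigma$ be the state of $u$. Remove their longest common suffix. The two last edges that remain are distinct and share a node, so their colors differ. Let $i$ be the larger color. Both endpoints of the last edge with color $i$ can be reached from $u$ by at most $k$ edges of smaller colors, one along each walk. Thus $\sigma$ predicts $i$. Moreover, color $i$ occurs in exactly one of the two walks, since all colors in the common suffix exceed $i$.

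By (D3), $\sigma$ predicts at most one undeleted row. Among three walks from $u$ to $v$, two would agree on whether they use that color, contradicting the previous paragraph. So there are at most two, and Lemma~\ref{lem:walks} gives
\[
\frac{\sqrt{|E|S/2}}{\lg n}-400kS\le k(4S)^{1+1/k}=O(kSn^{2/k}).
\]
Since $k\le\lg n$, this proves \eqref{eq:few}.

\paragraph{Proof of Lemma~\ref{lem:typical}.}
Fix a patch and one type of row defect, and let $r$ be its size. Such a defect has a \emph{witness}: a column and a class for (D1), and a state for (D2) and (D3). Expose all the $b_j$, and then $a_1,\dots,a_n$ in order. For a fixed witness, the condition on row $i$ is decided once $a_i$ is exposed. It has probability at most $q$ conditioned on everything exposed earlier, with the following parameters:
\[
\begin{array}{c|c|c|c}
\text{type}&\text{witnesses, at most}&r&q\\\hline
\text{(D1)}&2Tn^3&\lceil\lg n\rceil&2/n\\
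\text{(D2)}&N\nu^3&100k&2\nu^{-14}\\
\text{(D3)}&N\nu^3&2&N^{-3/4}
\end{array}
\]
For (D2), we took a union bound over the $n$ columns. For (D3), at most $|\Gamma_i(\sigma)|^2\cdot2n^2\cdot n\le\nu^{46k+4}\le N^{1/4}$ values of $a_i$ make $\sigma$ predict $i$.

In each case, the number of witnesses times $\binom nrq^r$ is at most $1/n$. Indeed, the three products are at most
\[
2Tn^3\,\frac{2^r}{r!},\qquad N\nu^3(2\nu^{-13})^{100k},\qquad\nu^5N^{-1/2}.
\]
For $s$ fixed disjoint sets of $r$ rows, each with a fixed witness, all conditions hold with probability at most $q^{rs}$. Hence $s$ disjoint defects of the given type exist with probability at most $n^{-s}$. The same holds for columns.

Take $s=\lceil3m\lg N/\lg n\rceil$. A union bound over the patches and the six kinds of defects gives failure probability at most $6N^{2m}N^{-3m}=o(1)$. With probability $1-o(1)$, the $a_i$ are distinct and so are the $b_j$. Fix an outcome for which none of these failures occurs. For a given patch, take a maximal family of disjoint defects of each kind, and delete all their lines. This destroys every defect. The number of deleted lines is at most $600s\lg n=O(m\lg N)=O(\eta n)$, which is at most $n/8^T$ for small enough $\eta$. \qed

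\end{document}
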